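\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Fixed}{{\rm Fixed}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\Bl}{{\rm Bl}}

\begin{document}

\title{Commutator subgroups and wonderful blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Borisov and Gunnells says that the maximal wonderful blowup
of the stabilizer stratification of a finite group action has abelian
stabilizers. We prove it by looking at a single blowup: a nonabelian group
has no fixed point once the fixed locus of its commutator subgroup is
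blown up.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

\subsection{}
Let $M$ be a smooth complex variety. There are two well-known ways to
replace the diagonals of $M^n$ by a divisor with normal crossings. They
give the space $M[n]$ of Fulton and MacPherson \cite{fm}, on which the
symmetric group $S_n$ has solvable stabilizers, and the space
$M\langle n\rangle$ of Ulyanov \cite{ulyanov}, on which it has abelian
ones. The second is an instance of the \emph{maximal wonderful blowup} of
MacPherson and Procesi \cite{mp}, in which all strata of a stratification
are blown up in order of increasing dimension.

Borisov and Gunnells \cite[Theorem 4.3]{bg} extended Ulyanov's result to
every effective action of a finite group on a smooth variety $X$. They
stratified $X$ by the components of the fixed point sets of subgroups,
and showed that the maximal wonderful blowup $X^{stab}$ has abelian
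stabilizers. Their proof follows tangent representations through a
version of Batyrev's abelianization algorithm \cite{bat1,bat2}, identifies
the output with the wonderful blowup of an auxiliary stratification, and
maps $X^{stab}$ to that blowup.

Two other approaches are known. Kresch and Tschinkel \cite[\S 6]{kt},
working with linear actions, observe that the wonderful model is in the
standard form of Reichstein and Youssin. Then \cite[Theorem 4.1]{ry}
applies; it uses the normal crossings of the boundary to diagonalize a
stabilizer on the normal lines of the boundary components, and shows that
this representation is faithful. Feichtner and Kozlov
\cite[Theorem 3.1]{fk} prove a real analogue. They encode a point of the
model by a sequence of lines, and show by induction along it that the
ambient space is spanned by lines invariant under the stabilizer.

\subsection{}
In this paper we show that there is no need to examine the action on
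$X^{stab}$, or on any intermediate stage of its construction. If a
nonabelian group $H$ fixed a point of $X^{stab}$, it would fix a point of
the ordinary blowup of $X$ along a component of the fixed locus of
$[H,H]$. That point would be an $H$-stable normal line, and there is none.
This is the whole proof of the theorem (Theorem \ref{main}). It needs no
algorithm, auxiliary stratification, normal crossings, or encoding of
points.

Both ingredients have appeared before. The first is that $X^{stab}$ maps
to the blowup of each closed stratum (Proposition \ref{dominates}). This is
built into the definition of wonderful models as closures in a product
\cite{dp}, \cite[Definition 1.1]{li}, a description on which \cite{bg}
also relies. To be self-contained we derive it from the definition by
iterated blowups. The second is the absence of stable normal lines
(Proposition \ref{nofixed}). With the center described by characters
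instead of commutators, it occurs as one step of the inductions in
\cite[Case 2a]{bat2} and \cite[proof of Theorem 2.2]{bg}. Our contribution
is the remark that it can be applied just once, on $X$ itself, and that
those inductions are then unnecessary.

\subsection{Notations}
Throughout, $X$ is a connected smooth variety over $\CC$, or a connected
complex manifold, and $G$ is a finite group acting effectively on $X$. We
write $\Stab(x)$ for the stabilizer of a point, $\Fixed(K)$ for the fixed
point set of a subgroup, $I_F$ for the ideal sheaf of a closed subvariety
$F$, and $\Bl_FX$ for the blowup along $F$. We use Cartan's lemma
\cite{cartan}: $\Stab(x)$ acts linearly in suitable analytic coordinates
centered at $x$. In particular $\Fixed(K)$ is smooth, with tangent space
$(TX_x)^K$ at each of its points $x$.

\section{The maximal wonderful blowup}\label{wonderful}

\subsection{}
This section contains only standard material. Let $\cF$ be the set of
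connected components of the sets $\Fixed(K)$, where $K$ runs over the
nontrivial subgroups of $G$. It is a locally finite $G$-stable family of
smooth closed subvarieties, none equal to $X$. Since
$\Fixed(K)\cap\Fixed(K')=\Fixed(\langle K,K'\rangle)$, and these sets are
linear subspaces in Cartan's coordinates,
\begin{equation}\label{clean}
\begin{gathered}
\text{the scheme-theoretic intersection of two members of $\cF$}\\
\text{is a disjoint union of members of $\cF$.}
\end{gathered}
\end{equation}
In the \emph{stabilizer stratification}, two points belong to the same
stratum when they lie on the same members of $\cF$. Thus the members of
$\cF$ are the closures of the strata other than the open one.

\begin{definition}
Put $X_0=X$, and let $X_{d+1}$ be the blowup of $X_d$ along the union of
the proper preimages of the $d$-dimensional members of $\cF$. The
\emph{maximal wonderful blowup} is $X^{stab}=X_{\dim X}$. The action of
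$G$ lifts to it, and the projection $\pi\colon X^{stab}\to X$ is
equivariant.
\end{definition}

The proof below shows that the proper preimages blown up at a given stage
are disjoint, so they could equally well be blown up one at a time. For
similar computations with ideals see \cite[\S 2.3]{li}.

\begin{proposition}\label{dominates}
For every $F\in\cF$, the map $\pi$ factors through $\Bl_FX\to X$.
\end{proposition}

\begin{proof}
By the universal property of blowups, it suffices to show that
$I_F\cO_{X^{stab}}$ is invertible. Let $F_d\subset X_d$ be the proper
preimage of $F$; it is empty for $d>\dim F$. For $B\in\cF$ with
$\dim B<d$, let $E_B\subseteq\cO_{X_d}$ be the invertible ideal pulled back
from the exceptional divisor over $B_{\dim B}$. We show by induction on
$d$ that $X_d$ and all the $F_d$ are smooth, and that
\begin{equation}\label{product}
I_F\cO_{X_d}=I_{F_d}\prod_{B\subseteq F,\ \dim B<d}E_B .
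\end{equation}
This is trivial for $d=0$, and for $d=\dim X$ it gives the proposition.

Assume it for $d$, and let $C\in\cF$ have dimension $d$. If $C\subseteq F$,
then $C_d\subseteq F_d$. Otherwise the components of $C\cap F$ have
dimension less than $d$. By \eqref{clean}, the product of the equations
\eqref{product} for these components reads
$$
(I_C+I_F)\cO_{X_d}=L,\qquad\text{where } L=\prod_{B\subseteq C\cap F}E_B .
$$
By \eqref{product} for $C$ and $F$, the left side is contained in
$(I_{C_d}+I_{F_d})L$. Cancelling the invertible ideal $L$ gives
$C_d\cap F_d=\varnothing$.

So the next center is the disjoint union of the smooth varieties $C_d$, and
$F_d$ meets only those with $C\subseteq F$. At a point of such a $C_d$,
choose coordinates with $I_{F_d}=(z_1,\dots,z_s)$ and
$I_{C_d}=(z_1,\dots,z_r)$, where $s\le r$. In the chart of the blowup given
by $z_j=z_iw_j$ for $j\le r$, $j\ne i$, the ideal $I_{F_d}$ becomes $(z_i)$
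if $i\le s$, and $z_i\cdot(w_1,\dots,w_s)$ if $i>s$. Hence $F_{d+1}$ is
smooth, and $I_{F_d}$ pulls back there to $I_{F_{d+1}}E_C$. This completes
the induction.
\end{proof}

\section{Abelian stabilizers}\label{abelian}

\subsection{}
Suppose that a nonabelian subgroup $H\subseteq G$ fixes a point $x\in X$.
Put $K=[H,H]$, and let $F(x,H)$ be the component of $\Fixed(K)$ through
$x$. It belongs to $\cF$ because $K$ is nontrivial. It is $H$-stable
because $H$ normalizes $K$ and fixes $x$.

\begin{proposition}\label{nofixed}
No point of $\Bl_{F(x,H)}X$ lying over $x$ is fixed by $H$.
\end{proposition}

\begin{proof}
Such a point would be an $H$-stable line in the normal space
$N=TX_x/(TX_x)^K$. Commutators act trivially on a line, so the line would
lie in $N^K$. But $N^K=0$ by complete reducibility.
\end{proof}

The theorem of Borisov and Gunnells follows at once.

\begin{theorem}\label{main}
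For every $y\in X^{stab}$, the group $\Stab(y)$ is abelian.
\end{theorem}

\begin{proof}
Suppose that $H=\Stab(y)$ is not abelian, and put $x=\pi(y)$ and
$F=F(x,H)$. The map $X^{stab}\to\Bl_FX$ of Proposition \ref{dominates} is
$H$-equivariant, since it agrees with $\pi$ on the dense open set
$\pi^{-1}(X\setminus F)$. It therefore sends $y$ to an $H$-fixed point over
$x$, contrary to Proposition \ref{nofixed}.
\end{proof}

\section{Examples}

\begin{example}
Let $S_n$ act on $X=M^n$, where $\dim M>0$, so that
$X^{stab}=M\langle n\rangle$. Then $F(x,H)$ is the polydiagonal on which
two coordinates agree whenever their indices lie in the same orbit of
$[H,H]$. For the dihedral group generated by $(12)$ and $(13)(24)$ in
$S_4$, it is $\{x_1=x_2,\ x_3=x_4\}$. This is one of the centers for
$M\langle 4\rangle$, but it is not a center for $M[4]$.
\end{example}

\begin{example}
The auxiliary \emph{$Y$ stratification} of \cite{bg} is generated by the
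subvarieties $Y(x,H)$, for $H$ nonabelian. Here $Y(x,H)$ is the component
through $x$ of $\Fixed(H_1)$, and $H_1$ is the common kernel of the
one-dimensional $H$-submodules of $TX_x$. Now $H_1$ contains $[H,H]$, and
it acts trivially on $(TX_x)^{[H,H]}$, which is a sum of such submodules.
Hence $Y(x,H)=F(x,H)$. The components of the intersections of these
subvarieties form a $G$-stable subfamily of $\cF$ that satisfies
\eqref{clean}, and our proofs apply to it unchanged. So the maximal
wonderful blowup of the $Y$ stratification also has abelian stabilizers,
as was shown in \cite[Corollary 3.3]{bg}.
\end{example}

\end{document}
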